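\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\bS{\mathbb{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\uR{\underline{R}}
\newcommand\ve{\varepsilon}
\newcommand{\loc}{\text{\rm loc}}

\begin{document}

\title[A direct proof of improved Aleksandrov estimates]
{A direct proof of improved Aleksandrov estimates for
It\^o's processes with drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{It\^o's processes with singular drift, Aleksandrov estimates,
maximal functions}

\subjclass[2010]{60H10, 60J60}

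\begin{abstract}
Krylov proved that potentials of nondegenerate It\^o's processes with
singular drift admit weighted $L_{p,q}$-estimates whenever
$d_{0}/p+1/q\leq1$, where $d_{0}$ is strictly less than the dimension $d$.
We give a short proof of this theorem. Stopping times show that, up to a
harmless term, the potential of $f$ is at most a small multiple of the
potential of a maximal function of $f$, and this inequality can be iterated.
Green's functions, reverse H\"older inequalities, and Gehring's lemma are
not used.
\end{abstract}

\maketitle

\section{Introduction}

Let an integer $d\geq2$ and numbers $p_{0},q_{0}\in[1,\infty)$ with
$d/p_{0}+1/q_{0}=1$ be given. We deal with $\bR^{d}$-valued processes
\begin{equation}\label{process}
x_{t}=\int_{0}^{t}\sigma_{s}\,dw_{s}+\int_{0}^{t}b_{s}\,ds,
\end{equation}
where $\sigma$ is bounded and uniformly nondegenerate and
$|b_{t}|\leq h(t,x_{t})$. The function $h$ is subject to a scale invariant
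condition on its local $L_{p_{0},q_{0}}$-norms, the model case being
$p_{0}=q_{0}=d+1$. For such processes the Aleksandrov type estimate
\begin{equation}\label{intro}
E\int_{0}^{\infty}e^{-t}f(t,x_{t})\,dt\leq N\|f\|_{L_{p,q}}
\end{equation}
holds if $d/p+1/q\leq1$. The main result of Krylov's paper \cite{Kr21},
Theorem 4.8 there, says that $d$ in this condition can be replaced with some
$d_{0}<d$, even with an arbitrary discount rate and an exponentially decaying
weight in the norm. Our purpose is to give a simpler proof of that theorem.
We obtain it in a slightly stronger form as Theorem \ref{main}.

The estimates with $d$ go back to Aleksandrov and Krylov (see
\cite{Kr77}, \cite{Kr86}), and mixed norms were brought in by Nazarov
\cite{Na87}. Fabes and Stroock \cite{FS84} discovered that uniform
nondegeneracy allows one to lower the exponent. They proved a reverse
H\"older inequality for Green's function and applied Gehring's lemma
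\cite{Ge73}. Extensions to nonlinear equations and to equations with drift
are found in \cite{Es93}, \cite{Ca95}, \cite{CKS00}, \cite{KrLd},
\cite{JW24}. The proof in \cite{Kr21} takes the same route. It estimates exit
times by means of barriers, constructs the parabolic and the elliptic Green's
functions, applies to each the appropriate version of Gehring's lemma (see
\cite{GS82} for the parabolic one), interpolates, and then inserts the weight
by counting excursions and using a partition of unity. More general drifts are
treated in \cite{Kr23} and in the monograph \cite{Kr26}, where the gain again
comes from the parabolic Gehring lemma. For elliptic equations the optimal
exponent, conjectured by Pucci, was recently found in \cite{CTW26} and
\cite{HW26}. We do not look for the optimal $d_{0}$.

We work with $f$ rather than with Green's function. Let $\mu(f)$ be the
weighted potential of $f$, let $n=d+1$ (or $n=d$ if $f$ is independent of
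$t$), and let $Mf$ be the maximal function built from the
$L_{(1-\ve)n}$-averages of $f$. We apply the classical $L_{n}$-estimate to
$f^{1-\ve}$ in cylinders chosen along the trajectory and find that
$$
\mu(f)\leq N\ve\,\mu(Mf)+N_{\ve,\lambda}\|f\|_{L_{n-\ve}},
$$
where $\lambda$ is the discount rate. The norm of $M$ in $L_{n-\ve}$ is
$O(\ve^{-2/3})$. So for small $\ve$ the operator $N\ve M$ halves norms, and
iteration removes the first term on the right. This one argument covers the
elliptic and the parabolic cases, the weight, and all discount rates. The only
estimates we quote are the classical ones in $L_{d}$ and $L_{d+1}$ (Theorem
\ref{classical}) and the Hardy--Littlewood weak type inequality.

Several ingredients are borrowed. Playing the Aleksandrov estimate against a
lower bound for the exit time is the idea of \cite{FS84} in the probabilistic
form of \cite{Kr21}. Integration over levels followed by absorption is what
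drives the proofs of Gehring's lemma (see \cite{Ge73}, \cite{Ki94}), and Lemma
\ref{key} can be viewed as a transposition of this device to test functions.
The iteration is in the spirit of Rubio de Francia \cite{RF84}. Lemma
\ref{interpolation} is a variant of Nazarov's interpolation \cite{Na87}. The
absorption of the drift in Lemma \ref{local} follows \cite{Kr20}, and the
chain of exit times in Lemma \ref{weight} follows \cite{Kr21}.

The proof occupies Sections \ref{s2} and \ref{s3}. In Sections \ref{s4} and
\ref{s5} we deduce the higher summability of Green's functions and the
maximum principle of \cite{Kr21}.

We write $z=(t,x)$ for points of $\bR^{d+1}$ and set
$\bR^{d+1}_{+}=[0,\infty)\times\bR^{d}$,
$$
B_{r}(x)=\{y:|y-x|<r\},\quad C_{r}(z)=[t,t+r^{2})\times B_{r}(x),
\quad C_{r}=C_{r}(0).
$$
The average of $f$ over a cylinder $C$ is denoted by $(f)_{C}$. For a measure
$\mu$ we put $\mu(f)=\int f\,d\mu$. As in \cite{Kr21}, for $p,q\in[1,\infty]$,
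$$
\|f\|_{L_{p,q}}=
\begin{cases}
\big\|\,\|f\|_{L_{p}(dx)}\big\|_{L_{q}(dt)}&\text{if }p\geq q,\\[3pt]
\big\|\,\|f\|_{L_{q}(dt)}\big\|_{L_{p}(dx)}&\text{if }p\leq q,
\end{cases}
$$
and $\|f\|_{L_{p,q}(Q)}=\|fI_{Q}\|_{L_{p,q}}$. The letter $n$ always stands
for either $d+1$ or $d$. A function on $\bR^{n}$ is regarded as a function on
$\bR^{d+1}$, independent of $t$ if $n=d$. Constants called $N$, with or
without indices, depend only on $d$ and the nondegeneracy constant $\delta$,
unless otherwise indicated.

\section{Diffusion type processes in small cylinders}\label{s2}

Fix $\delta\in(0,1)$ and let $\bS_{\delta}$ consist of the symmetric
$d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$. Let $w_{t}$ be a
$d$-dimensional Wiener process with respect to a complete filtration
$\cF_{t}$. Let $\sigma_{t}\in\bS_{\delta}$ and $b_{t}\in\bR^{d}$ be
progressively measurable, with $b_{t}$ locally integrable in $t$. Define
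$x_{t}$ by \eqref{process}, put $z_{t}=(t,x_{t})$, and write $E_{\gamma}$ for
the conditional expectation given $\cF_{\gamma}$.

Here are the classical estimates (see \cite{Kr86}). In this form they are
Lemmas 4.1 and 4.2 of \cite{Kr20} with $A_{t}=t$, $r_{t}=1$, $c_{t}=0$.

\begin{theorem}\label{classical}
There is a constant $N_{0}=N(d)\delta^{-3}\geq1$ such that, for any stopping
time $\tau\leq1$ and Borel $f\geq0$ on $\bR^{n}$,
$$
E\int_{0}^{\tau}f(z_{t})\,dt\leq
N_{0}\Big(1+E\int_{0}^{\tau}|b_{t}|\,dt\Big)\|f\|_{L_{n}(\bR^{n})}.
$$
\end{theorem}

Set
$$
\bar N=(9N_{0})^{q_{0}},\qquad \bar\xi=(2+2\sqrt d/\delta)^{-2}.
$$
From now on we impose the following.

\begin{assumption}\label{drift}
There are a Borel function $h$ and constants $\uR\in(0,\infty)$ and $\bar b$
such that $|b_{t}|\leq h(z_{t})$, $\bar N\bar b\leq1$, and
\begin{equation}\label{morrey}
\|h\|^{q_{0}}_{L_{p_{0},q_{0}}(C_{r}(z))}\leq\bar b\,r
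\quad\text{for all }r\in(0,\uR],\ z\in\bR^{d+1}.
\end{equation}
\end{assumption}

This is what Assumptions 2.1 and 2.2 of \cite{Kr21} say about radii
$r\leq\uR$. We need nothing about larger radii.

Mixed norms enter only through the next lemma, which will be used with
$\alpha=d$ and with $\alpha=d_{0}$.

\begin{lemma}\label{interpolation}
Let $\alpha\geq1$ and let $\mu$ be a Borel measure on $\bR^{d+1}$ such that,
for a constant $K$ and all nonnegative Borel $f(t,x)$, $g(x)$, $\phi(t)$,
$$
\mu(f)\leq K\|f\|_{L_{\alpha+1}(\bR^{d+1})},\quad
\mu(g)\leq K\|g\|_{L_{\alpha}(\bR^{d})},\quad
\mu(\phi)\leq K\|\phi\|_{L_{1}(\bR)},
$$
and $\mu(1)\leq K$. Then $\mu(f)\leq3K\|f\|_{L_{p,q}}$ whenever
$\nu:=1-\alpha/p-1/q\geq0$.
\end{lemma}

\begin{proof}
Since $\mu$ is absolutely continuous, we may ignore null sets and assume that
$\|f\|_{L_{p,q}}=1$. First let $\nu=0$. If $p=\infty$ or $q=\infty$, we
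dominate $f$ by its essential supremum in $x$ or in $t$, respectively. If
$q\leq p<\infty$, then $p\geq\alpha+1$ and $p/q=p-\alpha$. Hence, for
$\phi(t)=\|f(t,\cdot)\|_{L_{p}}^{q}$,
$$
\int f^{\alpha+1}I_{f>\phi}\,dz\leq\int\phi^{\alpha+1-p}\phi^{p/q}\,dt
=\int\phi\,dt=1,
$$
and $\mu(f)\leq\mu(\phi)+\mu(fI_{f>\phi})\leq2K$. If $p<q<\infty$, then
$q\geq\alpha+1$ and $q\alpha/p=q-1$. Hence, for
$g(x)=\|f(\cdot,x)\|_{L_{q}}^{p/\alpha}$,
$$
\int f^{\alpha+1}I_{f>g}\,dz\leq\int g^{\alpha+1-q}g^{q\alpha/p}\,dx
=\int g^{\alpha}\,dx=1,
$$
and again $\mu(f)\leq2K$.

If $0<\nu<1$, we use $f\leq1+f^{1/(1-\nu)}$. The last function has norm one
in $L_{(1-\nu)p,(1-\nu)q}$, to which the first case applies. If $\nu=1$, then
$f\leq1$.
\end{proof}

The following lemma contains everything we need to know about $x_{t}$.

\begin{lemma}\label{local}
Let $\gamma$ be a stopping time and let $r\in(0,\uR]$ be
$\cF_{\gamma}$-measurable. Let $\tau$ be the first time after $\gamma$ when
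$z_{t}$ exits from $C=C_{r}(z_{\gamma})$. Then on $\{\gamma<\infty\}$, for any
Borel $f\geq0$ on $\bR^{n}$,
\begin{equation}\label{two}
E_{\gamma}\int_{\gamma}^{\tau}f(z_{t})\,dt\leq Nr^{2}(f^{n})_{C}^{1/n},
\qquad E_{\gamma}(\tau-\gamma)\geq\bar\xi r^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\cF_{\gamma}$, the process $r^{-1}(x_{\gamma+r^{2}t}-x_{\gamma})$ is
again of the form \eqref{process}. (Formally, one passes to a regular
conditional distribution of the continuous processes involved, under which
$\gamma$, $x_{\gamma}$, and $r$ are constants.) Its drift is dominated by
means of the function $rh(\gamma+r^{2}t,x_{\gamma}+rx)$, whose
$L_{p_{0},q_{0}}(C_{1})$-norm is
$$
r^{-1/q_{0}}\|h\|_{L_{p_{0},q_{0}}(C)}\leq\bar b^{1/q_{0}}\leq1/(9N_{0}).
$$
So we may assume that $\gamma=0$, $r=1$, and
$\|h\|_{L_{p_{0},q_{0}}(C_{1})}\leq1/(9N_{0})$.

Let $\tau_{j}$ be the minimum of $\tau$ and the first time
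$\int_{0}^{t}|b_{s}|\,ds$ reaches $j$, so that
$\beta_{j}:=E\int_{0}^{\tau_{j}}|b_{t}|\,dt\leq j$. By Theorem
\ref{classical}, the measure $f\mapsto E\int_{0}^{\tau_{j}}f(z_{t})\,dt$
satisfies the conditions of Lemma \ref{interpolation} with $\alpha=d$ and
$K=N_{0}(1+\beta_{j})$. Taking $f=hI_{C_{1}}$ we get
$\beta_{j}\leq(1+\beta_{j})/3$, that is, $\beta_{j}\leq1/2$. Thus
$$
E\int_{0}^{\tau}|b_{t}|\,dt\leq1/2,
$$
and the first estimate in \eqref{two} follows from Theorem \ref{classical}.

Next, either $\tau=1$ or $|x_{\tau}|=1$. By It\^o's isometry,
$$
1\leq E\sqrt\tau+E|x_{\tau}|\leq(1+\sqrt d/\delta)\sqrt{E\tau}+1/2,
$$
which means that $E\tau\geq\bar\xi$.
\end{proof}

\section{Mixed norm estimates of potentials}\label{s3}

For $\lambda>0$ introduce
$$
\rho=\min(\uR,\lambda^{-1/2}),\quad\kappa=\lambda\rho\bar\xi/16,\quad
\Psi_{\lambda}(t,x)=e^{-\kappa(|x|+\sqrt t)}.
$$

\begin{theorem}\label{main}
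There exist $d_{0}\in[d-1/4,d)$ and $N$, depending only on $d$ and $\delta$,
such that, if
\begin{equation}\label{range}
p,q\in[1,\infty],\quad\nu:=1-\frac{d_{0}}{p}-\frac1q\geq0,
\end{equation}
then for any $\lambda>0$ and Borel $f\geq0$
\begin{equation}\label{estimate}
E\int_{0}^{\infty}e^{-\lambda t}f(t,x_{t})\,dt\leq
N\lambda^{-1+1/q}\rho^{-d/p}\|\Psi_{\lambda}f\|_{L_{p,q}(\bR^{d+1}_{+})}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 4.8 of \cite{Kr21} bounds the left-hand side of \eqref{estimate} by
$$
N\ddot\lambda^{-\chi}\|\Psi_{\lambda}^{1-\nu}f\|_{L_{p,q}(\bR^{d+1}_{+})},
\quad\chi=\nu+\frac{2d_{0}-d}{2p},\quad
\ddot\lambda=\lambda(1\wedge\lambda)^{d/(2d_{0}-d)},
$$
where $N$ may also depend on $\uR,p,q,p_{0}$, and the size of $h$ on large
cylinders. The weight there is given by the same formula, because
$(\lambda\rho)^{2}=\lambda\min(1,\lambda\uR^{2})$. This bound follows from
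\eqref{estimate}. Indeed, $\Psi_{\lambda}\leq\Psi_{\lambda}^{1-\nu}$ and
$\rho^{-1}\leq(1\vee\uR^{-1})\sqrt{1\vee\lambda}$. For $\lambda\geq1$ we have
$\lambda^{-1+1/q+d/(2p)}=\ddot\lambda^{-\chi}$, and for $\lambda\leq1$
$$
\lambda^{-1+1/q}=\lambda^{-\nu-d_{0}/p}\leq
\lambda^{-2d_{0}\nu/(2d_{0}-d)-d_{0}/p}=\ddot\lambda^{-\chi}.
$$
The time independent version is the case $q=\infty$.

Nothing is lost by our particular choice of $\bar N$ and $\bar\xi$, since the
proof below uses Assumption \ref{drift} only through \eqref{two}. The
unspecified constants $\bar N,\bar\xi$ of \cite{Kr21} also yield \eqref{two},
with $N=N(d,\delta,p_{0})$ (Lemma 2.2 and Theorem 2.3 there). So the proof
applies to them verbatim, with $d_{0}$ and $N$ depending on $p_{0}$ as well.
\end{remark}

To prove the theorem we fix $\lambda$ and move the weight into the measure:
$$
W(t,x)=e^{-\lambda t}\Psi_{\lambda}^{-1}(t,x),\qquad
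\mu(f)=E\int_{0}^{\infty}W(z_{t})f(z_{t})\,dt.
$$
Since $\lambda\rho^{2}+2\kappa\rho\leq2$, for any $z\in\bR^{d+1}_{+}$ we have
\begin{equation}\label{slow}
e^{-2}W(z)\leq W\leq e^{2}W(z)\quad\text{on }C_{\rho}(z).
\end{equation}

\begin{lemma}\label{weight}
For any Borel $\phi(t)\geq0$,
\begin{equation}\label{time}
\mu(\phi)\leq2\int_{0}^{\infty}e^{-\lambda t/2}\phi(t)\,dt.
\end{equation}
In particular, $\mu(1)\leq4/\lambda$.
\end{lemma}

\begin{proof}
Let $\tau_{0}=0$ and let $\tau_{k+1}$ be the first time after $\tau_{k}$ when
$z_{t}$ exits from $C_{\rho}(z_{\tau_{k}})$. We have
$\lambda(\tau_{k+1}-\tau_{k})\leq1$, and $e^{-y}\leq1-y/2$ on $[0,1]$. By
\eqref{two},
$$
E_{\tau_{k}}e^{-\lambda(\tau_{k+1}-\tau_{k})}\leq
1-\lambda\bar\xi\rho^{2}/2\leq e^{-8\kappa\rho},
$$
so that $\exp(8\kappa\rho k-\lambda\tau_{k})$ is a supermartingale. Fix $t$
and stop it at the first index $j$ with $\tau_{j}>t$. Since
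$\lambda\tau_{j}\leq\lambda t+1$ and $|x_{t}|+\sqrt t\leq2j\rho$, we obtain
$$
E\Psi_{\lambda}^{-4}(z_{t})\leq Ee^{8\kappa\rho j}\leq e^{\lambda t+1}.
$$
By Jensen's inequality $EW(z_{t})\leq2e^{-\lambda t/2}$, which is
\eqref{time}.
\end{proof}

Now take $\ve\in(0,1/4]$, put $m=(1-\ve)n$, and for $f\geq0$ define
$$
A_{r}f(z)=(f^{m})^{1/m}_{C_{r}(z)},\qquad
Mf(z)=\sup_{C\ni z}(f^{m})_{C}^{1/m},
$$
where the supremum is taken over all cylinders $C=C_{r}(z')$ containing $z$.
Let $U_{n}$ be the set of nonnegative, bounded, uniformly continuous functions
on $\bR^{n}$. The operator $M$ maps $U_{n}$ into itself. Indeed, it commutes
with translations, and $|Mf-Mg|\leq\sup|f-g|$ by Minkowski's inequality.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
There is a constant $N_{1}$, independent of $\ve$, such that for any
$f\in U_{n}$
\begin{equation}\label{keyest}
\mu(f)\leq N_{1}\ve\,\mu(Mf)+4^{1/\ve}\mu(A_{\rho}f).
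\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$ and consider the closed set
$$
\Gamma_{s}=\{z:A_{\rho}f(z)\leq s\leq f(z)/2\}.
$$
By the uniform continuity of $f$ there is $r_{0}\in(0,\rho)$ such that
$A_{r}f>s$ on $\Gamma_{s}$ for all $r\leq r_{0}$. Since $A_{r}f(z)$ is
continuous in $(r,z)$, each $z\in\Gamma_{s}$ has a smallest radius
$r(z)\in[r_{0},\rho]$ with $A_{r(z)}f(z)=s$. This radius is lower
semicontinuous in $z$, hence Borel. For $C=C_{r(z)}(z)$ we have
\begin{equation}\label{good}
(f^{(1-\ve)n})_{C}^{1/n}=s^{1-\ve},\qquad Mf\geq s\quad\text{on }C.
\end{equation}

Set $\tau_{0}=0$. For $k\geq1$ let $\gamma_{k}$ be the first time
$t\geq\tau_{k-1}$ when $z_{t}\in\Gamma_{s}$, and let $\tau_{k}$ be the first
time after $\gamma_{k}$ when $z_{t}$ exits from the cylinder just attached to
$z_{\gamma_{k}}$ (with $\tau_{k}=\infty$ if $\gamma_{k}=\infty$). The radii
are at least $r_{0}$ and the trajectories are continuous, so
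$\gamma_{k}\to\infty$. Therefore the disjoint intervals
$[\gamma_{k},\tau_{k})$ cover $\{t:z_{t}\in\Gamma_{s}\}$, and
$Mf(z_{t})\geq s$ on each of them.

Apply \eqref{two} to $f^{1-\ve}$. By \eqref{good}, on $\{\gamma_{k}<\infty\}$,
$$
E_{\gamma_{k}}\int_{\gamma_{k}}^{\tau_{k}}f^{1-\ve}(z_{t})\,dt
\leq Ns^{1-\ve}r^{2}(z_{\gamma_{k}})
\leq N\bar\xi^{-1}s^{1-\ve}E_{\gamma_{k}}\int_{\gamma_{k}}^{\tau_{k}}dt.
$$
Owing to \eqref{slow}, we can insert $W(z_{t})$ in both integrals at the cost
of the factor $e^{4}$. Taking expectations and summing over $k$ we get
$$
s^{\ve-1}\mu(f^{1-\ve}I_{\Gamma_{s}})\leq N\mu(I_{Mf\geq s}).
$$
Integration over $s\in(0,\infty)$ yields
$$
\frac1\ve\,\mu\Big(f^{1-\ve}\big[(f/2)^{\ve}-(A_{\rho}f)^{\ve}\big]_{+}\Big)
\leq N\mu(Mf).
$$
At the points where $f>4^{1/\ve}A_{\rho}f$, the function on the left is at
least $f/2-f/4=f/4$. The remaining points contribute at most
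$4^{1/\ve}\mu(A_{\rho}f)$ to $\mu(f)$. This gives \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell=n-\ve$ and write $\|\cdot\|$ for the norm in $L_{\ell}(\bR^{n})$.

\emph{Step 1. Choice of $\ve$.} Let $\bM g=\sup_{C\ni z}(g)_{C}$ be the
Hardy--Littlewood maximal function of $g\geq0$ on $\bR^{n}$. It is the
parabolic one if $n=d+1$ and the usual one if $n=d$. The weak type inequality
(see Chapter I of \cite{St93}), applied to $gI_{g>s/2}$, gives
$$
|\{\bM g>s\}|\leq N(d)s^{-1}\int_{\bR^{n}}gI_{g>s/2}.
$$
Multiplying by $as^{a-1}$ and integrating in $s$, we obtain
$$
\int_{\bR^{n}}(\bM g)^{a}\leq\frac{N(d)}{a-1}\int_{\bR^{n}}g^{a},
\qquad1<a\leq2.
$$
We use this with $g=f^{m}$ and $a=\ell/m$. Since $\ve/2\leq a-1\leq1/3$ and
$\ell\geq3/2$, there is $N_{2}=N_{2}(d)\geq1$ such that
$$
\|Mf\|\leq N_{2}\ve^{-2/3}\|f\|.
$$
Fix $\ve=\ve(d,\delta)\in(0,1/4]$ so that $N_{1}N_{2}\ve^{1/3}\leq1/2$ for
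both values of $n$, and set $d_{0}=d-\ve$. Then $T=N_{1}\ve M$ satisfies
\begin{equation}\label{half}
\|Tf\|\leq\tfrac12\|f\|,\qquad\sup Tf\leq\tfrac12\sup f.
\end{equation}

\emph{Step 2. Iteration.} We claim that
$\mu(A_{\rho}f)\leq NK_{n}\|f\|$, where
$$
K_{d}=\lambda^{-1}\rho^{-d/\ell},\qquad
K_{d+1}=\lambda^{-1+1/\ell}\rho^{-d/\ell}.
$$
If $n=d$, then $A_{\rho}f\leq N\rho^{-d/\ell}\|f\|$ by H\"older's inequality,
and it suffices to recall that $\mu(1)\leq4/\lambda$. If $n=d+1$, then
$$
A_{\rho}f(t,x)\leq\phi(t):=
N\rho^{-(d+2)/\ell}\|fI_{[t,t+\rho^{2})\times\bR^{d}}\|,\qquad
\|\phi\|_{L_{\ell}(\bR)}=N\rho^{-d/\ell}\|f\|,
$$
and the claim follows from \eqref{time} and H\"older's inequality.

Thus \eqref{keyest} gives $\mu(f)\leq\mu(Tf)+NK_{n}\|f\|$ for $f\in U_{n}$.
Apply this to $f,Tf,\dots,T^{k-1}f$. By \eqref{half},
$$
\mu(f)\leq2^{-k}\mu(1)\sup f+2NK_{n}\|f\|.
$$
Letting $k\to\infty$ we conclude that
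\begin{equation}\label{ends}
\mu(f)\leq NK_{n}\|f\|_{L_{n-\ve}(\bR^{n})}.
\end{equation}
This extends from $U_{n}$ to all Borel $f\geq0$ on $\bR^{n}$. Indeed, $\mu$ is
finite, so continuous functions with compact support are dense in $L_{\ell}$
with respect to the sum of Lebesgue measure and the measure induced by $\mu$
on $\bR^{n}$.

\emph{Step 3. Mixed norms.} Set $\hat f(t,x)=f(\lambda t,x/\rho)$ and note
that $\|\hat f\|_{L_{p,q}}=\lambda^{-1/q}\rho^{d/p}\|f\|_{L_{p,q}}$. By
\eqref{ends} and Lemma \ref{weight}, the measure $f\mapsto\lambda\mu(\hat f)$
satisfies the conditions of Lemma \ref{interpolation} with $\alpha=d_{0}$ and
$K=N$. Hence, under \eqref{range},
$$
\mu(f)\leq N\lambda^{-1+1/q}\rho^{-d/p}\|f\|_{L_{p,q}}.
$$
Replacing $f$ with $\Psi_{\lambda}fI_{t\geq0}$ we arrive at \eqref{estimate}.
\end{proof}

The choice $\lambda=R^{-2}$ gives a local estimate, which contains Theorem
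4.10 of \cite{Kr21}.

\begin{corollary}\label{cylinder}
Under \eqref{range}, for any $R>0$ and Borel $f\geq0$,
$$
E\int_{0}^{R^{2}}f(z_{t})\,dt\leq
N\big(1\vee(R/\uR)\big)^{d/p}R^{2-d/p-2/q}\|f\|_{L_{p,q}}.
$$
\end{corollary}

\section{Green's functions}\label{s4}

The higher summability of Green's functions (cf.\ Theorems 4.3 and 4.6 of
\cite{Kr21}) now comes at the end of the argument. Put $p'=p/(p-1)$.

\begin{theorem}
For any $\lambda>0$ there is a Borel function $G_{\lambda}\geq0$ on
$\bR^{d+1}_{+}$ such that
$$
E\int_{0}^{\infty}e^{-\lambda t}f(z_{t})\,dt=\int_{\bR^{d+1}_{+}}fG_{\lambda}\,dz
$$
for all Borel $f\geq0$. With $g_{\lambda}(x)=\int_{0}^{\infty}G_{\lambda}(t,x)\,dt$,
we have
\begin{align*}
\|\Psi_{\lambda}^{-1}G_{\lambda}\|_{L_{p'}(\bR^{d+1}_{+})}
&\leq N\lambda^{-1+1/p}\rho^{-d/p}&&\text{if }p\geq d_{0}+1,\\
\|\Psi_{\lambda}^{-1}(0,\cdot)g_{\lambda}\|_{L_{p'}(\bR^{d})}
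&\leq N\lambda^{-1}\rho^{-d/p}&&\text{if }p\geq d_{0}.
\end{align*}
\end{theorem}

\begin{proof}
Existence follows from \eqref{estimate} and the Radon--Nikodym theorem. The
two bounds are dual to \eqref{estimate} with $q=p$ and with $q=\infty$.
\end{proof}

\begin{remark}
The reverse H\"older inequalities of \cite{Kr21} (Theorems 4.2 and 4.5 there)
follow as well. Take $R\leq\uR$, $z\in\bR^{d+1}_{+}$, $Q=C_{R}(z)$,
$2Q=C_{2R}(z)$, and let $\gamma$ be the first time $z_{t}$ hits $\bar Q$. All
visits to $Q$ occur during $[\gamma,\gamma+R^{2})$, and
$C_{R}(z_{\gamma})\subset2Q$. Applying Corollary \ref{cylinder} conditionally
on $\cF_{\gamma}$, and then \eqref{two}, we get under \eqref{range}
\begin{align*}
\int_{Q}fG_{\lambda}\,dz
&\leq NR^{2-d/p-2/q}\|f\|_{L_{p,q}(Q)}Ee^{-\lambda\gamma}\\
&\leq Ne^{\lambda R^{2}}R^{-d/p-2/q}\|f\|_{L_{p,q}(Q)}\int_{2Q}G_{\lambda}\,dz.
\end{align*}
For $q=p$ this is, by duality, the inequality for $G_{\lambda}$. To get the
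one for $g_{\lambda}$, take $f=f(x)$, $q=\infty$, and sum over
$z=(kR^{2},x)$, $k=0,1,\dots$
\end{remark}

\section{Application to parabolic equations}\label{s5}

Let $\sigma(t,x)\in\bS_{\delta}$ and $b(t,x)\in\bR^{d}$ be Borel functions.
Suppose that $|b|\leq h$, where $h$ satisfies \eqref{morrey} with
$\bar N\bar b\leq1$. With $a=\sigma^{2}$ set
$$
Lu=\tfrac12a^{ij}D_{ij}u+b^{i}D_{i}u.
$$
For a domain $Q\subset\bR^{d+1}$, a point of $\partial Q$ belongs to the
parabolic boundary $\partial'Q$ if it can be reached from inside $Q$ along a
continuous curve $(t,y_{t})$ with increasing $t$. We write
$u\in W^{1,2}_{p,q,\loc}(Q)$ if $u,\partial_{t}u,Du,D^{2}u$ are locally in
$L_{p,q}$. The following is Theorem 5.1 of \cite{Kr21}.

\begin{theorem}
Let $p,q<\infty$ and $d_{0}/p+1/q=1$. Let $Q\subset C_{R}$ be a domain,
$u\in W^{1,2}_{p,q,\loc}(Q)\cap C(\bar Q)$, and let $c\geq0$ be a function on
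$Q$. Set $F=I_{Q,u>0}(\partial_{t}u+Lu-cu)_{-}$. Then in $Q$
$$
u\leq\sup_{\partial'Q}u_{+}+K\|F\|_{L_{p,q}},\qquad
K=N\big(1\vee(R/\uR)\big)^{d/p}R^{(2d_{0}-d)/p}.
$$
\end{theorem}

\begin{proof}
Take $(t,x)\in Q$ with $u(t,x)>0$. Let $Q^{\eta}$ be the set of points of $Q$
at distance greater than $\eta$ from $\partial Q$, with $\eta>0$ so small that
$(t,x)\in Q^{\eta}$. Let $L_{k}$ be obtained from $L$ by replacing $b$ with
$b_{k}=bI_{|b|\leq k}$. By Theorem 2.6.1 of \cite{Kr77}, the equation with
bounded coefficients
$$
dy_{s}=\sigma(\zeta_{s})\,dw_{s}+b_{k}(\zeta_{s})\,ds,\quad y_{0}=x,
\quad\text{where }\zeta_{s}=(t+s,y_{s}),
$$
has a weak solution. Corollary \ref{cylinder} applies to $y_{s}-x$ with a
constant independent of $k$. Let $\tau\leq R^{2}$ be the first exit time of
$\zeta_{s}$ from $Q^{\eta}\cap\{u>0\}$.

Either $u(\zeta_{\tau})=0$, or $\zeta_{\tau}+v\in\partial Q$ for some $v$ with
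$|v|=\eta$. In the latter case the curve $\zeta_{s}+v$ stays in $Q$ for
$s<\tau$, so $\zeta_{\tau}+v\in\partial'Q$. In both cases
$u(\zeta_{\tau})\leq\sup_{\partial'Q}u_{+}+\omega(\eta)$, where $\omega$ is
the modulus of continuity of $u$.

Mollifications of $u$ converge to $u$ uniformly on $\bar Q^{\eta}$ and in
$W^{1,2}_{p,q}(Q^{\eta})$. Applying It\^o's formula to them and passing to the
limit by Corollary \ref{cylinder}, we find
$$
u(t,x)=Eu(\zeta_{\tau})-E\int_{0}^{\tau}(\partial_{t}u+L_{k}u)(\zeta_{s})\,ds.
$$
Where $u>0$ we have $-(\partial_{t}u+L_{k}u)\leq F+H_{k}$ with
$H_{k}=I_{|b|>k}|\partial_{t}u+\tfrac12a^{ij}D_{ij}u|$. By Corollary
\ref{cylinder} once more,
$$
u(t,x)\leq\sup_{\partial'Q}u_{+}+\omega(\eta)+K\|F\|_{L_{p,q}}
+K\|H_{k}\|_{L_{p,q}(Q^{\eta})}.
$$
The last term tends to zero as $k\to\infty$ by dominated convergence. It
remains to let $\eta\downarrow0$.
\end{proof}

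\end{document}
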